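\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\fm}{\mathsf F}
\newcommand{\tm}{\mathsf T}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\qbin}[2]{\genfrac{(}{)}{0pt}{}{#1}{#2}_q}

\begin{document}

\title[Hankel matrices of $q$-forest polynomials]{Trees, forests, and total positivity:\\ Hankel matrices of $q$-forest polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilmore and Sokal conjectured that the $q$-forest polynomials $x\prod_{i=1}^{n-1}(xq^i+[n]_q)$ are coefficientwise Hankel-totally positive in $x$ and $q-1$, and Gilmore made a similar conjecture in nine indeterminates. We prove the pointwise form of the first conjecture over its whole range, with an explicit representing measure: these polynomials form a Stieltjes moment sequence for every $x\geq0$ exactly when $q\geq1$. We also prove both conjectures coefficientwise, for minors of all orders, with a larger absolute constant in place of the shift by $1$. The first needs the shift $6$, and the second needs the shift $10$ in two of its nine indeterminates. The nine-variable result is a case of a general theorem on planar networks whose weights grow geometrically. The coefficientwise statements with every shift equal to $1$ remain open.
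\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec.intro}

The polynomials
\begin{equation}\label{eq.abel}
x(x+n)^{n-1}=\sum_{k}\binom{n-1}{k-1}n^{n-k}x^k
\qquad\text{and}\qquad
(x+n)^n=\sum_k\binom nk n^{n-k}x^k
\end{equation}
go back to Abel. The first counts forests of rooted trees on $n$ labelled vertices by components. The second counts rooted trees on $n+1$ labelled vertices by the number of children of the root that are smaller than the root.

Write $P\succeq Q$ when the polynomial $P-Q$ has nonnegative coefficients. A matrix of real polynomials is \emph{coefficientwise totally positive} if each of its minors is $\succeq0$. A sequence $(S_n)_{n\geq0}$ is \emph{coefficientwise Hankel-totally positive} if the matrix $(S_{i+j})_{i,j\geq0}$ has this property. Both sequences in \eqref{eq.abel} are coefficientwise Hankel-totally positive, by work of Sokal~\cite{Sokal} and of Chen and Sokal~\cite{ChenSokal}.

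Gilmore~\cite{Gilmore} proved the coefficientwise total positivity of the $q$-forests and $q$-trees matrices, which have entries
\[
f_{n,k}(q)=\qbin{n-1}{k-1}[n]_q^{\,n-k}\qquad\text{and}\qquad t_{n,k}(q)=\qbin nk[n]_q^{\,n-k},
\]
where $[n]_q=1+q+\dots+q^{n-1}$ and $f_{n,0}(q)=\delta_{n0}$. When column $k$ is weighted by $q^{\binom k2}x^k$, the $q$-binomial theorem gives the row sums
\begin{equation}\label{eq.FT}
\bar\fm_n(x;q)=x\prod_{i=1}^{n-1}\bigl(xq^i+[n]_q\bigr),\qquad
\bar\tm_n(x;q)=\prod_{i=0}^{n-1}\bigl(xq^i+[n]_q\bigr),
\end{equation}
with $\bar\fm_0=\bar\tm_0=1$. The coefficient of $x^4$ in $\bar\fm_1\bar\fm_3-\bar\fm_2^2$ is $q^3-q^2$, so Hankel-total positivity cannot hold coefficientwise in $q$. Gilmore and Sokal conjectured that it does hold for $(\bar\fm_n)_{n\ge0}$ coefficientwise in $x$ and $q-1$ \cite[Conjecture~6.1]{Gilmore}.

Their conjecture predicts that $(\bar\fm_n(x;q))_{n\geq0}$ is the moment sequence of a positive measure on $[0,\infty)$ whenever $x\geq0$ and $q\geq1$. Our first result confirms this, and shows that a whole factor $q^{\binom n2}$ can be removed without destroying the property.

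\begin{theorem}\label{thm.pointwise}
Let $q$ and $\lambda$ be positive real numbers. The sequence $(\lambda^{\binom n2}\bar\fm_n(x;q))_{n\geq0}$ is a Stieltjes moment sequence for every $x\geq0$ if and only if $\lambda q\geq1$. The same is true of $(\lambda^{\binom n2}\bar\tm_n(x;q))_{n\geq0}$. If $\lambda q>1$ and $x>0$, then all Hankel minors of both sequences are strictly positive.
\end{theorem}

The measure is explicit, and the construction extends to the general Abel polynomials of \cite{Johnson} (Proposition~\ref{prop.abel}). For the coefficientwise question we have:

\begin{theorem}\label{thm.six}
The sequences $(\bar\fm_n(x;6+q'))_{n\geq0}$ and $(\bar\tm_n(x;6+q'))_{n\geq0}$ are coefficientwise Hankel-totally positive jointly in $x$ and $q'$.
\end{theorem}

The $q$-forests matrix is the path matrix of a planar network. By changing the weights of that network, Gilmore obtained a matrix $(f_{n,k}(p,q,r,s,\gamma,\mu,y,z))_{n,k\geq0}$ in eight indeterminates, whose definition we recall in Subsection~\ref{subsec.networks}. Its specialisations include forests counted by improper edges, the $(p,q)$-Stirling cycle numbers and the reverse Bessel triangle. He conjectured \cite[Conjecture~6.7]{Gilmore} that the polynomials
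\begin{equation}\label{eq.nine}
\tilde\fm_n(x;p,q,r,s,\gamma,\mu,y,z)=\sum_{k=0}^nf_{n,k}(p,q,r,s,\gamma,\mu,y,z)\,(pqrs\gamma\mu)^{\binom k2}x^k
\end{equation}
become coefficientwise Hankel-totally positive once each of $p,q,r,s,\gamma,\mu$ is shifted by $1$, and he checked this up to size $5\times5$. We prove it for all sizes, at the price of a larger shift in $\gamma$ and $\mu$.

\begin{theorem}\label{thm.nine}
The sequence
\[
\bigl(\tilde\fm_n(x;1+p',1+q',1+r',1+s',10+\gamma',10+\mu',y,z)\bigr)_{n\geq0}
\]
is coefficientwise Hankel-totally positive jointly in $x,y,z,p',q',r',s',\gamma',\mu'$.
\end{theorem}

The other three Hankel conjectures of \cite{Gilmore} hold in the same sense (Corollary~\ref{cor.all}). They and Theorem~\ref{thm.nine} all follow from Theorem~\ref{thm.network}, which allows arbitrary polynomial weights on the network provided that they grow by a factor of $10$ from one layer to the next. Along the way we prove the conjecture on perfect matchings \cite[Conjecture~6.11]{Gilmore}.

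These results fall short of the conjectures as they were stated: \emph{we do not prove coefficientwise Hankel-total positivity with every shift equal to $1$.} For $\bar\fm_n$ we show that the least shift that works lies between $1$ and $6$, and that its pointwise analogue is exactly $1$.

The proofs for $q=1$ in \cite{Sokal,ChenSokal} rest on the production matrices of exponential Riordan arrays. Zhu~\cite{Zhu} has recently given a general criterion for sequences of binomial type, which yields coefficientwise positivity in $x$ when the remaining parameters are fixed real numbers. For $q\neq1$ the polynomials \eqref{eq.FT} are not of binomial type, and we know of no earlier proof of their Hankel-total positivity, pointwise or coefficientwise, for any $q\ne1$. Collocation, Wronskian and Gram matrices of $q$-Abel bases are treated in \cite{KMRR}, but that is a different question.

Our passage from minors of order two to minors of all orders (Theorem~\ref{thm.twotoall}) is a coefficientwise version of results on real matrices due to Craven and Csordas~\cite{CC} and to Katkova and Vishnyakova~\cite{KV}. The latter authors obtained the optimal constant $4$, where we use $5$. The induction in our proof is of the kind used for hard-core lattice gases; see \cite{ScottSokal}.

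Section~\ref{sec.prelim} fixes notation, and Section~\ref{sec.words} encodes the paths of the network as words. Section~\ref{sec.pointwise} contains the proof of Theorem~\ref{thm.pointwise}, and Section~\ref{sec.coeff} those of Theorems~\ref{thm.six} and~\ref{thm.nine}. Section~\ref{sec.further} discusses what is left open.

\section{Preliminaries}\label{sec.prelim}

\subsection{Moments and Hankel matrices}\label{subsec.moments}
A real sequence $(S_n)_{n\geq0}$ is a \emph{Stieltjes moment sequence} if $S_n=\int t^n\,d\nu(t)$ for some positive measure $\nu$ on $[0,\infty)$. We use two classical facts (see \cite[Chapter~4]{Pinkus}). A sequence has this form if and only if all its Hankel minors are nonnegative. If $\nu$ has infinite support, then all these minors are strictly positive.

It follows that Stieltjes moment sequences are closed under termwise limits. They are also closed under termwise products, as one sees by multiplying independent random variables. For $\kappa\geq1$ let $Y_\kappa$ be a random variable whose logarithm is normal with mean $-\frac12\log\kappa$ and variance $\log\kappa$. Then
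\begin{equation}\label{eq.lognormal}
\E\,Y_\kappa^n=\kappa^{\binom n2}\qquad(n\geq0).
\end{equation}

A matrix of polynomials is \emph{coefficientwise} TP$_2$ if its entries and its $2\times2$ minors are all $\succeq0$. Inequalities for $\succeq$ may be added, and may be multiplied by polynomials that are $\succeq0$. Common factors may not be cancelled, and we shall never do so.

\subsection{Interlaced planar networks}\label{subsec.networks}
We follow the notation of \cite{Gilmore}. For a sequence $\mathbf c=(c_j)_{j\geq0}$, let $L(\mathbf c)$ be the lower-bidiagonal matrix with $1$ on the diagonal and $c_j$ in position $(j+1,j)$. Let $T(\mathbf c)$ be the unit-lower-triangular matrix with $(n,k)$-entry $c_kc_{k+1}\cdots c_{n-1}$.

Given sequences $\mathbf a_i=(a_{i,j})_{j\geq0}$ and $\mathbf b_i=(b_{i,j})_{j\geq0}$ for each $i\geq0$, define
\begin{equation}\label{eq.network}
(f_{n,k})_{n,k\geq0}=\cdots P_2P_1P_0,\qquad
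P_i=\left[\begin{array}{c|c}I_{i+1}&0\\\hline0&L(\mathbf a_i)T(\mathbf b_i)\end{array}\right].
\end{equation}
Only finitely many factors affect any given entry. This is the path matrix of a planar network in which the $i$th \emph{layer} carries the weights $\mathbf a_i$ and $\mathbf b_i$. For a further sequence $\xi_1,\xi_2,\ldots$ we consider the weighted row sums
\begin{equation}\label{eq.rowsum}
S_n=\sum_{k=0}^nf_{n,k}\,\xi_1\xi_2\cdots\xi_k .
\end{equation}

The eight-variable matrix of \cite[Section~6.3]{Gilmore} is defined by
\begin{equation}\label{eq.weights}
a_{i,j}=\gamma^{i+j+1}z\,[i+1]_{p,q},\qquad b_{i,j}=\mu^iy\,[j+1]_{r,s},
\end{equation}
where $[n]_{p,q}=p^{n-1}+p^{n-2}q+\dots+q^{n-1}$. It reduces to the $q$-forests matrix when $p=r=y=z=1$ and $s=\gamma=\mu=q$ \cite[Proposition~5.1]{Gilmore}. The choice $\xi_l=x\kappa^{l-1}$ gives column $k$ the weight $\kappa^{\binom k2}x^k$.

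\section{A combinatorial interpretation of the row sums}\label{sec.words}

We use the ordered alphabet $-\infty<0<1<2<\cdots$, with the convention $-\infty+2=-\infty$. A word $u=u_1\cdots u_n$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item $u_1\leq u_2\leq\dots\leq u_n$, and no odd letter is repeated;
\item $u_l\leq2l-3$ for every $l$.
\end{enumerate}
The weight of a letter in position $l$ is
\begin{equation}\label{eq.letters}
w_l(-\infty)=\xi_l,\qquad w_l(2i)=b_{i,\,l-i-2},\qquad w_l(2i+1)=a_{i,\,l-i-2},
\end{equation}
and we put $\wt(u)=\prod_lw_l(u_l)$.

\begin{lemma}\label{lem.words}
The term $f_{n,k}\,\xi_1\cdots\xi_k$ is the total weight of the admissible words of length $n$ with exactly $k$ letters $-\infty$. Hence $S_n$ is the total weight of all admissible words of length $n$.
\end{lemma}

\begin{proof}
Expanding \eqref{eq.network} writes $f_{n,k}$ as a sum over the ways of descending from level $n$ to level $k$ while passing through the layers in decreasing order of $i$. In layer $i$ a descent from level $l$ to level $l-1$ is available only if $l\geq i+2$. The factor $L(\mathbf a_i)$ comes first and allows at most one descent, of weight $a_{i,l-i-2}$. The factor $T(\mathbf b_i)$ then allows any number of descents, the one from level $l$ having weight $b_{i,l-i-2}$.

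Put $u_l=2i+1$ or $u_l=2i$ according as the descent from level $l$ is made in $L(\mathbf a_i)$ or in $T(\mathbf b_i)$, and put $u_1=\dots=u_k=-\infty$. Higher levels are left earlier, so the order of the factors is expressed by (i). The condition $l\geq i+2$ is (ii).
\end{proof}

As a first application we settle \cite[Conjecture~6.11]{Gilmore}.

\begin{corollary}
Let $m_{n,1}(r,s)$ be the entry $f_{n,1}$ for the weights \eqref{eq.weights} with $z=0$ and $\mu=y=1$. For $n\geq1$,
\[
m_{n,1}(r,s)=\sum_Mr^{\mathrm{cr}(M)}s^{\mathrm{ne}(M)},
\]
where $M$ runs over the perfect matchings of $\{1,\dots,2n-2\}$, and $\mathrm{cr}$ and $\mathrm{ne}$ count crossings and nestings.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem.words}, $m_{n,1}$ is the sum of $\prod_{l=2}^n[l-1-i_l]_{r,s}$ over all $0\leq i_2\leq\dots\leq i_n$ with $i_l\leq l-2$. These sequences correspond to the Dyck paths with $n-1$ rises: $i_l$ is the number of falls before the $(l-1)$st rise, and this rise ends at height $l-1-i_l$.

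By Flajolet's theorem \cite{Flajolet}, the generating function of these sums is the $S$-fraction with coefficients $[1]_{r,s},[2]_{r,s},\ldots$. Kasraoui and Zeng \cite{KZ} showed that this $S$-fraction counts perfect matchings by crossings and nestings.
\end{proof}

\section{Pointwise Hankel-total positivity}\label{sec.pointwise}

\subsection{A representing measure for the general Abel polynomials}
The general Abel polynomials (see \cite{Johnson} and \cite[Section~6.1]{Gilmore}) are $\mathsf A_0=1$ and
\[
\mathsf A_n=(x+b)\prod_{i=1}^{n-1}\bigl(xq^i+b+[i]_qh+[n]_qw\bigr)\qquad(n\geq1).
\]
Alongside them we consider
\[
\mathsf W_n=\prod_{i=0}^{n-1}\bigl(xq^i+b+[i]_qh+[n]_qw\bigr)\qquad(n\geq0).
\]
For $b=h=0$ and $w=1$ these are $\bar\fm_n$ and $\bar\tm_n$ respectively.

Suppose that $q>1$, $x>0$ and $b,h,w\geq0$, and that
\begin{equation}\label{eq.range}
(q-1)b\leq h+w .
\end{equation}
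Put
\[
A=x+\frac h{q-1},\qquad B=\frac w{q-1},\qquad C=\frac{h+w}{q-1}-b .
\]
Then $A>0$, $B\geq 0$, $C\geq0$ and $A+B-C=x+b>0$. The numbers
\[
\theta_j=\frac B{q^jA+B},\qquad\pi_j=\frac C{q^jA+B}\qquad(j\geq0)
\]
therefore lie in $[0,1)$, and both sequences are summable. Let $G,Z_0,Z_1,\ldots$ be independent integer random variables such that, for $k\geq0$,
\[
\Prob(G=k)=(1-\pi_0)\pi_0^k,\qquad
\Prob(Z_j=1)=\theta_j,\qquad
\Prob(Z_j=-k)=(1-\theta_j)(1-\pi_j)\pi_j^k .
\]
Since $\Prob(Z_j\neq0)\leq\theta_j+\pi_j$, almost surely only finitely many of the $Z_j$ are nonzero.

\begin{proposition}\label{prop.abel}
Under these assumptions, for every $n\geq0$,
\[
q^{-\binom n2}\,\mathsf W_n=\E\bigl(A\,q^{Z_0+Z_1+Z_2+\cdots}\bigr)^n,\qquad
q^{-\binom n2}\,\mathsf A_n=\E\bigl(A\,q^{-G+Z_1+Z_2+\cdots}\bigr)^n .
\]
\end{proposition}

\begin{proof}
Fix $n$ and write $u=q^n$. For $t\geq A$ define
\[
W(t)=\prod_{i=0}^{n-1}(tq^i+Bu-C),
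\]
so that $\mathsf W_n=W(A)$. All the factors are positive. Replacing $t$ with $qt$ moves each factor along by one place, and so
\[
\frac{W(t)}{W(qt)}=\frac{t+Bu-C}{(t+B)u-C}.
\]
Applying this with $t=A,qA,\dots,q^{J-1}A$ gives
\begin{equation}\label{eq.telescope}
W(A)=u^{-J}\,W(q^JA)\prod_{j=0}^{J-1}\phi_j,\qquad
\phi_j=\frac{u\,(q^jA+Bu-C)}{(q^jA+B)u-C}.
\end{equation}
As $J\to\infty$ we have $u^{-J}W(q^JA)\to A^nq^{\binom n2}$.

Dividing the numerator and denominator of $\phi_j$ by $(q^jA+B)u$, we find
\[
\phi_j=\frac{\theta_ju+1-\theta_j-\pi_j}{1-\pi_j/u}
=\theta_ju+\frac{(1-\theta_j)(1-\pi_j)}{1-\pi_j/u}=\E\,u^{Z_j}.
\]
Each $u^{Z_0+\dots+Z_{J-1}}$ is bounded by $u^{\#\{j:Z_j=1\}}$, whose expectation $\prod_j(1+\theta_j(u-1))$ is finite. By dominated convergence $\prod_{j<J}\phi_j\to\E\,u^{Z_0+Z_1+\cdots}$, and the first identity follows from \eqref{eq.telescope}.

For the second, note that
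\[
\mathsf A_n=\frac{A+B-C}{A+Bu-C}\,\mathsf W_n
\]
for all $n\geq0$, and that
\[
\frac{A+B-C}{A+Bu-C}\,\phi_0=\frac{1-\pi_0}{1-\pi_0/u}=\E\,u^{-G}.
\]
Thus passing from $\mathsf W_n$ to $\mathsf A_n$ replaces $Z_0$ with $-G$.
\end{proof}

Some restriction such as \eqref{eq.range} is necessary. Take $x=h=0$, $w=1$ and $b=1/\epsilon$, so that $\epsilon^n\mathsf A_n=1+\epsilon g_n+O(\epsilon^2)$ with $g_n=(n-1)[n]_q$. For $k\geq2$ the $k$th forward difference of $g$ at $0$ is $\Delta^kg_0=(q-1)^{k-2}(kq-q+1)$. Row and column operations show that the leading $3\times3$ Hankel determinant of $(\epsilon^n\mathsf A_n)$ equals
\[
\epsilon^2\bigl(\Delta^2g_0\,\Delta^4g_0-(\Delta^3g_0)^2\bigr)+O(\epsilon^3)=-\epsilon^2q^2(q-1)^2+O(\epsilon^3).
\]
For $q>1$ this is negative when $\epsilon$ is small.

\subsection{The $q$-forest and $q$-tree polynomials}

\begin{proof}[Proof of Theorem~\ref{thm.pointwise}]
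Write
\[
F_n(x;q)=q^{-\binom n2}\bar\fm_n(x;q)=x\prod_{i=1}^{n-1}\bigl(x+q^{-i}[n]_q\bigr)\qquad(n\geq1),
\]
with $F_0=1$, and
\[
T_n(x;q)=q^{-\binom n2}\bar\tm_n(x;q)=\prod_{i=0}^{n-1}\bigl(x+q^{-i}[n]_q\bigr).
\]
For $q>1$ and $x>0$ both are Stieltjes moment sequences, by Proposition~\ref{prop.abel} with $b=h=0$ and $w=1$. The identity $[n]_{1/q}=q^{1-n}[n]_q$ gives
\[
F_n(x;1/q)=q^nF_n(x/q;q),\qquad T_n(x;1/q)=T_n(x;q),
\]
which covers $q<1$. The cases $q=1$ and $x=0$ follow by taking limits.

The sequences in the theorem are $\kappa^{\binom n2}F_n$ and $\kappa^{\binom n2}T_n$, where $\kappa=\lambda q$. If $\kappa\geq1$, they are Stieltjes moment sequences by \eqref{eq.lognormal}. If $\kappa>1$ and $x>0$, then they are the moments of $Y_\kappa$ times an independent nonnegative variable with positive mean. Such a product has infinite support, so the minors are strictly positive.

Finally, $F_n$ and $T_n$ are monic of degree $n$ in $x$. For either sequence the leading $2\times2$ Hankel minor is therefore $(\kappa-1)x^2+O(x)$, which is negative for large $x$ if $\kappa<1$.
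\end{proof}

In particular, for $q>1$ and $x>0$, the number $\bar\fm_n(x;q)$ is the $n$th moment of $x\,Y_q\,q^{-G+Z_1+Z_2+\cdots}$. Here $Y_q$ is independent of the other variables and $\theta_j=\pi_j=(1+(q-1)xq^j)^{-1}$.

The lowest coefficient in $x$ is also of interest. By Haiman's theorem \cite{Haiman}, the $q$-analogue of Cayley's number in the next corollary is the Hilbert series of the diagonal coinvariants at $t=1/q$.

\begin{corollary}
For every $q>0$, the sequence $\bigl(q^{-\binom n2}[n+1]_q^{\,n-1}\bigr)_{n\geq0}$ is a Stieltjes moment sequence.
\end{corollary}

\begin{proof}
The sequence is unchanged by $q\mapsto1/q$ and is continuous in $q$, so we may assume $q>1$. It is the termwise product of the Stieltjes moment sequences $q^n$,
\[
\lim_{x\downarrow0}\frac{F_{n+1}(x;q)}x=q^{-\binom{n+1}2}[n+1]_q^{\,n}
\qquad\text{and}\qquad
\frac1{[n+1]_q}=(q-1)\sum_{j\geq1}q^{-j}(q^{-j})^n.\qedhere
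\]
\end{proof}

\section{Coefficientwise Hankel-total positivity}\label{sec.coeff}

The argument has two parts. We first show that a strong enough inequality of order two forces positivity of all orders, and we then establish that inequality for our sequences.

\subsection{From order two to all orders}

\begin{theorem}\label{thm.twotoall}
If the matrix $(m_{i,j})_{i,j\geq0}$ is coefficientwise $\mathrm{TP}_2$, then $(5^{ij}m_{i,j})_{i,j\geq0}$ is coefficientwise totally positive.
\end{theorem}

We need an estimate on permutations. For $\sigma\in\mathfrak S_l$ let
\begin{equation}\label{eq.energy}
e(\sigma)=\sum_{i=1}^li\,(i-\sigma(i))=\sum_{\substack{i<j\\\sigma(i)>\sigma(j)}}(j-i).
\end{equation}
The two sums agree because $\sigma(i)-i$ is the number of inversions $(i,j)$ minus the number of inversions $(j,i)$. Call $\sigma$ \emph{indecomposable} if it maps no set $\{1,\dots,k\}$ with $1\leq k<l$ to itself. Put
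\[
\omega_l=\sum_\sigma5^{-e(\sigma)},
\]
where the sum is over the odd indecomposable permutations in $\mathfrak S_l$.

\begin{lemma}\label{lem.perm}
We have $\sum_{l\geq2}2^{l-1}\omega_l<\frac12$.
\end{lemma}

\begin{proof}
For $l\leq4$ the odd indecomposable permutations are as follows.
\[
\begin{array}{c|c|c|c|c|c}
\sigma&21&321&2413,\ 3142&2341,\ 4123&3421,\ 4231,\ 4312\\\hline
e(\sigma)&1&4&5&6&9
\end{array}
\]
They contribute $2\cdot5^{-1}+4\cdot5^{-4}+8\,(2\cdot5^{-5}+2\cdot5^{-6}+3\cdot5^{-9})<0.413$.

Now let $\sigma\in\mathfrak S_l$ be any indecomposable permutation. A reduced word for $\sigma$ must use every adjacent transposition, so $\inv(\sigma)\geq l-1$. We claim also that
\begin{equation}\label{eq.straddle}
e(\sigma)\geq\inv(\sigma)+l-2 .
\end{equation}
By \eqref{eq.energy}, $e(\sigma)-\inv(\sigma)$ counts the triples $i<k<j$ in which $(i,j)$ is an inversion. It is enough to show that every $k$ with $1<k<l$ is the middle of such a triple. Suppose that some $k$ is not. Since $\sigma$ preserves neither $\{1,\dots,k-1\}$ nor $\{1,\dots,k\}$, there must then be inversions $(i,k)$ and $(k,j)$. But this makes $(i,j)$ an inversion, a contradiction.

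Using $\inv(\sigma)\geq l-1$ and \eqref{eq.straddle},
\[
5^{-e(\sigma)}\leq5^{2-l}\,(2/5)^{l-1}\,2^{-\inv(\sigma)} .
\]
Moreover $\sum_{\sigma\in\mathfrak S_l}2^{-\inv(\sigma)}=[1]_{1/2}[2]_{1/2}\cdots[l]_{1/2}\leq2^{l-1}$. Hence $2^{l-1}\omega_l\leq5\,(8/25)^{l-1}$, and the terms with $l\geq5$ contribute at most $5\,(8/25)^4\cdot25/17<0.078$. Since $0.413+0.078<\frac12$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.twotoall}]
Let $K=(K_{i,j})_{1\leq i,j\leq N}$ be a square submatrix of $(5^{ij}m_{i,j})$. Passing to a submatrix cannot increase the differences between indices, so
\begin{equation}\label{eq.swap}
K_{i,j}K_{i',j'}\succeq5^{(i'-i)(j'-j)}K_{i,j'}K_{i',j}\qquad(i<i',\ j<j').
\end{equation}
Suppose that $i<i'$ and $\sigma(i)=j'>j=\sigma(i')$. Exchanging these two values of $\sigma$ lowers $e(\sigma)$ by exactly $(i'-i)(j'-j)$. Induction on $e(\sigma)$ and \eqref{eq.swap} therefore give
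\begin{equation}\label{eq.term}
0\preceq\prod_iK_{i,\sigma(i)}\preceq5^{-e(\sigma)}\prod_iK_{i,i}.
\end{equation}
The same holds for permutations of any interval of indices.

Let $D_k$ be the leading principal $k\times k$ minor of $K$, with $D_0=1$. We prove by induction on $k$ that
\begin{equation}\label{eq.induct}
D_k\succeq\tfrac12K_{k,k}D_{k-1}\succeq0 .
\end{equation}
Every permutation of $\{1,\dots,k\}$ splits uniquely into a permutation of $\{1,\dots,k-l\}$ and an indecomposable permutation of the last $l$ indices, for some $l\geq1$. By the induction hypothesis $D_{k-l}\succeq0$. For $l\geq2$ we may thus discard the even indecomposable permutations and bound the odd ones by \eqref{eq.term}, obtaining
\[
D_k\succeq K_{k,k}D_{k-1}-\sum_{l=2}^k\omega_l\,D_{k-l}\prod_{i=k-l+1}^kK_{i,i}.
\]
Applying the induction hypothesis $l-1$ times gives
\[
D_{k-l}\prod_{i=k-l+1}^{k-1}K_{i,i}\preceq2^{l-1}D_{k-1}.
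\]
Hence
\[
D_k\succeq\Bigl(1-\sum_{l\geq2}2^{l-1}\omega_l\Bigr)K_{k,k}D_{k-1},
\]
and Lemma~\ref{lem.perm} yields \eqref{eq.induct}. In particular $\det K=D_N\succeq0$.
\end{proof}

\begin{corollary}\label{cor.hankel}
Let $S_0,S_1,\ldots$ be polynomials with nonnegative coefficients such that
\begin{equation}\label{eq.criterion}
S_{m-1}S_{n+1}\succeq5^{\,n-m+1}S_mS_n\qquad(1\leq m\leq n).
\end{equation}
Then $(S_n)_{n\geq0}$ is coefficientwise Hankel-totally positive.
\end{corollary}

\begin{proof}
Put $R_n=5^{-\binom n2}S_n$. Then \eqref{eq.criterion} reads $R_{m-1}R_{n+1}\succeq R_mR_n$. For $i<i'$ and $j<j'$, repeated use of this inequality moves the pair of indices $\{i+j',i'+j\}$ outwards to $\{i+j,i'+j'\}$. So $(R_{i+j})$ is coefficientwise TP$_2$. Since
\[
S_{i+j}=5^{\binom i2}\,5^{\binom j2}\cdot5^{ij}R_{i+j},
\]
the result follows from Theorem~\ref{thm.twotoall}.
\end{proof}

\subsection{The $q$-forest and $q$-tree polynomials}

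\begin{proof}[Proof of Theorem~\ref{thm.six}]
Let $q=6+q'$, so that $q\succeq6$ in $\R[x,q']$, and abbreviate $[n]_q$ to $[n]$. We verify \eqref{eq.criterion}. Since $[n+1]\succeq q[n]$, for $n\geq1$ we have
\begin{equation}\label{eq.lower}
\bar\fm_{n+1}=x\,(xq+[n+1])\prod_{i=1}^{n-1}\bigl(xq^{i+1}+[n+1]\bigr)\succeq q^{n-1}(xq+[n+1])\,\bar\fm_n .
\end{equation}
In particular $\bar\fm_{n+1}\succeq q^nx\,\bar\fm_n$, which settles the case $m=1$.

Let $m\geq2$. Then $q[m-1]\succeq6^{m-1}$, and so
\[
[m]=q[m-1]+1\preceq(1+6^{1-m})\,q[m-1].
\]
Also $(1+6^{1-m})^{m-1}\leq\exp((m-1)6^{1-m})\leq\exp(1/6)<6/5$. Therefore
\begin{equation}\label{eq.upper}
\bar\fm_m=x\,(xq+[m])\prod_{i=1}^{m-2}\bigl(xq^{i+1}+[m]\bigr)\preceq\tfrac65\,q^{m-2}(xq+[m])\,\bar\fm_{m-1}.
\end{equation}
For $m\leq n$ we have $[n+1]\succeq[m]$, and \eqref{eq.lower} and \eqref{eq.upper} combine to give
\[
\bar\fm_{m-1}\bar\fm_{n+1}\succeq q^{n-1}(xq+[m])\,\bar\fm_{m-1}\bar\fm_n
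\succeq\tfrac56\,q^{n-m+1}\,\bar\fm_m\bar\fm_n\succeq5^{\,n-m+1}\bar\fm_m\bar\fm_n .
\]

For the trees, the same estimates on the individual factors give
\[
\bar\tm_{n+1}\succeq q^n(x+[n+1])\,\bar\tm_n,\qquad
\bar\tm_m\preceq\tfrac65\,q^{m-1}(x+[m])\,\bar\tm_{m-1}
\]
for all $m,n\geq1$, and these imply \eqref{eq.criterion} in the same way.
\end{proof}

\subsection{Networks with geometrically growing weights}
For a general network there is no product formula for $S_n$, and we use the words of Section~\ref{sec.words} instead. Assume that all the weights are polynomials with nonnegative coefficients. For a real number $c\geq1$, say that the weights have \emph{growth $c$} if
\begin{equation}\label{eq.growth}
a_{i+1,j}\succeq c\,a_{i,j},\qquad b_{i+1,j}\succeq c\,b_{i,j},\qquad\xi_{l+1}\succeq c\,\xi_l
\end{equation}
for all $i,j\geq0$ and $l\geq1$. Nothing is assumed about the dependence on $j$.

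\begin{proposition}\label{prop.order2}
If the weights have growth $c$, then for $1\leq m\leq n$ the row sums \eqref{eq.rowsum} satisfy
\[
(n-m+2)\,S_{m-1}S_{n+1}\succeq c^{\,n-m+1}S_mS_n .
\]
\end{proposition}

\begin{proof}
To \emph{advance} a letter means to move it one position to the right and add $2$ to it. This preserves condition (ii) of admissibility. By \eqref{eq.letters}, the assumption \eqref{eq.growth} says that
\begin{equation}\label{eq.advance}
w_{l+1}(t+2)\succeq c\,w_l(t)\qquad\text{for every letter }t\leq2l-3 .
\end{equation}

Let $u$ and $v$ be admissible words of lengths $m$ and $n$. For $l\geq m$ put $t_l=u_m+2(l-m)$, which is the last letter of $u$ after it has been advanced to position $l$. Let $\ell$ be the least $l\in\{m,\dots,n\}$ such that $t_l\leq v_l$, and let $\ell=n+1$ if there is no such $l$. We construct words $u^*$ and $v^*$ of lengths $m-1$ and $n+1$.

If $\ell=m$, set
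\[
u^*=v_1\cdots v_{m-1},\qquad v^*=u_1\cdots u_m\,(v_m+2)\cdots(v_n+2).
\]
Here $u_m\leq v_m$, so either $u_m<v_m+2$ or both letters are $-\infty$. Hence $u^*$ and $v^*$ are admissible. The $n-m+1$ letters $v_m,\dots,v_n$ have each been advanced once, and every other letter keeps its value and its position.

If $\ell>m$, then $u_m>v_m$, so $u_m\neq-\infty$. Set
\[
u^*=u_1\cdots u_{m-1},\qquad v^*=v_1\cdots v_{\ell-1}\;t_\ell\;(v_\ell+2)\cdots(v_n+2).
\]
The minimality of $\ell$ gives $v_{\ell-1}<t_{\ell-1}<t_\ell$. If $\ell\leq n$, then also $t_\ell\leq v_\ell<v_\ell+2$. So both words are again admissible. The letter $u_m$ has been advanced $\ell-m$ times, and $n+1-\ell$ further letters have been advanced once each.

In both cases there are $n-m+1$ advances in total, so \eqref{eq.advance} gives
\[
\wt(u^*)\wt(v^*)\succeq c^{\,n-m+1}\wt(u)\wt(v).
\]
The pair $(u,v)$ can be recovered from $(u^*,v^*)$ and $\ell$, and $\ell$ takes at most $n-m+2$ values. Summing over all $(u,v)$ and using Lemma~\ref{lem.words} completes the proof.
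\end{proof}

\begin{theorem}\label{thm.network}
If the weights have growth $10$, then the sequence of row sums $(S_n)_{n\geq0}$ is coefficientwise Hankel-totally positive.
\end{theorem}

\begin{proof}
Since $n-m+2\leq2^{\,n-m+1}$, Proposition~\ref{prop.order2} with $c=10$ gives \eqref{eq.criterion}. Now apply Corollary~\ref{cor.hankel}.
\end{proof}

\begin{corollary}\label{cor.all}
Substitute polynomials with nonnegative coefficients for $x,\kappa,p,q,r,s,\gamma,\mu,y,z$, and suppose that
\begin{enumerate}[(a)]
\item $\kappa\succeq10$;
\item $\gamma p\succeq10$ or $z=0$;
\item $\mu\succeq10$ or $y=0$.
\end{enumerate}
Then the sequence
\[
\Bigl(\sum_{k=0}^nf_{n,k}(p,q,r,s,\gamma,\mu,y,z)\,\kappa^{\binom k2}x^k\Bigr)_{n\geq0}
\]
is coefficientwise Hankel-totally positive.
\end{corollary}

\begin{proof}
Take the weights \eqref{eq.weights} and $\xi_l=x\kappa^{l-1}$. Then $\xi_{l+1}=\kappa\xi_l$ and $b_{i+1,j}=\mu b_{i,j}$. The identity $[i+2]_{p,q}=p[i+1]_{p,q}+q^{i+1}$ gives $a_{i+1,j}\succeq\gamma p\,a_{i,j}$. The weights therefore have growth $10$.
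\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.nine}]
Take $\kappa=pqrs\gamma\mu$ in Corollary~\ref{cor.all}. Conditions (a)--(c) hold because $p,q,r,s\succeq1$ and $\gamma,\mu\succeq10$.
\end{proof}

Corollary~\ref{cor.all} also covers the remaining Hankel conjectures of \cite{Gilmore}, each with a single variable shifted by $10$.
\begin{enumerate}[(i)]
\item \emph{The $(p,q)$-Stirling polynomials} (Conjecture~6.9). Here $y=0$ and $\kappa=pq\gamma$. It suffices to shift $p$ and $q$ by $1$ and $\gamma$ by $10$.
\item \emph{The generalised Bessel polynomials} (Conjecture~6.10). Here $z=0$ and $\kappa=rs\mu$. It suffices to shift $r$ and $s$ by $1$ and $\mu$ by $10$.
\item \emph{The $q$-forest polynomials refined by $y$ and $z$} (Conjecture~6.6). Here $p=r=1$ and $s=\gamma=\mu=\kappa=q$, and it suffices to shift $q$ by $10$. This conjecture is printed without any shift. In that form it is false, since $y=z=1$ gives $\bar\fm_n(x;q)$.
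\end{enumerate}

\section{Further comments and some open problems}\label{sec.further}

The constants $6$ and $10$ are not optimal for the method, but no argument that uses only \eqref{eq.growth} can reach the conjectured shift $1$. To see this, take $b_{i,j}=0$, $\xi_l=1$, $a_{0,j}=0$, and $a_{i,j}=1$ for $i\geq1$. These weights have growth $1$. The row sums begin $1,1,1,2,4$, and their leading $3\times3$ Hankel determinant is $-1$.

\begin{problem}
Find the least constant that can replace $10$ in Theorem~\ref{thm.network}.
\end{problem}

A proof of the Gilmore--Sokal conjecture must therefore use the particular form of the weights. Proposition~\ref{prop.abel} does so, but the probabilities $\theta_j$ and $\pi_j$ have $x$ in their denominators, and we do not see how to read off coefficients from them. The following statement lies between Theorem~\ref{thm.pointwise} and the full conjecture. For $q=1$ it is Sokal's theorem, and for $q\geq6$ it follows from Theorem~\ref{thm.six}.

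\begin{problem}
For fixed real $q$ with $1<q<6$, show that $(\bar\fm_n(x;q))_{n\geq0}$ is coefficientwise Hankel-totally positive in $x$.
\end{problem}

Finally, the telescoping in \eqref{eq.telescope} depends on the product formula for $\bar\fm_n$, and we know of no such formula in nine variables.

\begin{problem}
Decide whether \eqref{eq.nine} is a Stieltjes moment sequence for all real $p,q,r,s,\gamma,\mu\geq1$ and $x,y,z\geq0$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{ChenSokal}
X.~Chen and A.~D. Sokal, \emph{Total positivity of some polynomial matrices that enumerate labeled trees and forests. II. Rooted labeled trees and partial functional digraphs}, arXiv:2302.03999.

\bibitem{CC}
T.~Craven and G.~Csordas, \emph{A sufficient condition for strict total positivity of a matrix}, Linear and Multilinear Algebra \textbf{45} (1998), 19--34.

\bibitem{Flajolet}
P.~Flajolet, \emph{Combinatorial aspects of continued fractions}, Discrete Math. \textbf{32} (1980), 125--161.

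\bibitem{Gilmore}
T.~Gilmore, \emph{Trees, forests, and total positivity: I. $q$-trees and $q$-forests matrices}, arXiv:2106.00656.

\bibitem{Haiman}
M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002), 371--407.

\bibitem{Johnson}
W.~P. Johnson, \emph{$q$-extensions of identities of Abel--Rothe type}, Discrete Math. \textbf{159} (1996), 161--177.

\bibitem{KZ}
A.~Kasraoui and J.~Zeng, \emph{Distribution of crossings, nestings and alignments of two edges in matchings and partitions}, Electron. J. Combin. \textbf{13} (2006), R33.

\bibitem{KV}
O.~M. Katkova and A.~M. Vishnyakova, \emph{On sufficient conditions for the total positivity and for the multiple positivity of matrices}, Linear Algebra Appl. \textbf{416} (2006), 1083--1097.

\bibitem{KMRR}
Y.~Khiar, E.~Mainar, E.~Royo-Amondarain and B.~Rubio, \emph{Total positivity and accurate computations related to $q$-Abel polynomials}, arXiv:2410.04432.

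\bibitem{Pinkus}
A.~Pinkus, \emph{Totally Positive Matrices}, Cambridge University Press, Cambridge, 2010.

\bibitem{ScottSokal}
A.~D. Scott and A.~D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. \textbf{118} (2005), 1151--1261.

\bibitem{Sokal}
A.~D. Sokal, \emph{Total positivity of some polynomial matrices that enumerate labeled trees and forests. I. Forests of rooted labeled trees}, arXiv:2105.05583.

\bibitem{Zhu}
B.-X. Zhu, \emph{Coefficientwise Hankel-total positivity from a universal cumulant lifting}, arXiv:2611.01172.

\end{thebibliography}
\end{document}
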